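\documentclass[fleqn,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\check{k}}
\newcommand{\vv}{\check{v}}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\overline{v}}
\newcommand{\eps}{\varepsilon}

\title{Entry, Exit, and Technological Regress\\ in Markov-Perfect Duopoly and Oligopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbring, Campbell, and Yang (2026) prove that a duopoly game of entry and exit has an essentially unique natural Markov-perfect equilibrium when firms' technologies evolve independently and never regress. This paper proves existence without either restriction. It proves uniqueness, among history-dependent equilibria as well, when the best active technology regresses with zero or small probability, and it finds the exact order of the admissible probability. It also proves their conjecture on vanishing entry costs. Finally, for independent technologies and any maximum number of firms, it identifies the transition matrices that guarantee existence and those that guarantee uniqueness. With three or more firms, a natural equilibrium need not exist.
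\end{abstract}

\section{Introduction}

This paper determines how far the existence and uniqueness theorems of Abbring, Campbell, and Yang (2026, henceforth ACY) extend. In their game, firms pay to enter, move through $\kk$ technology types, and exit irreversibly. Following Cabral (1993), an equilibrium is \emph{natural} if no firm exits while a weaker rival stays. ACY assume that at most two firms are active and that types follow independent Markov chains that never move down. They note that their method fails if technology can regress, and they leave the case of three or more firms to future research.

I first strengthen both of their theorems. A natural Markov-perfect equilibrium of the duopoly exists however often technologies regress, and types may be correlated and depend on demand. The equilibrium is essentially unique among all natural \emph{subgame-perfect} equilibria if the best active firm cannot regress, even if its weaker rival can. Uniqueness persists when the best firm regresses with probability at most a constant times $L^{-(\kk-1)}$, where $L$ bounds the densities of the cost shocks. The exponent $\kk-1$ is optimal. In markets closed to entry, the natural Markov-perfect equilibrium is unique at any rate of regress if types move one step at a time and demand satisfies a reversibility condition.

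I then settle which technology processes guarantee ACY's conclusions. Suppose that at most $N$ firms can be active, and that types follow independent chains with a stochastically monotone matrix $\Pi$ under which each of $\kk\geq2$ types can be reached by an entrant. The table states when each conclusion holds for every specification of demand, profits, and costs with positive entry costs.
\begin{center}
\begin{tabular}{lll}
\hline
 & Existence & Essential uniqueness\\
\hline
$N=2$ & for every $\Pi$ & iff $\Pi$ is upper triangular\\
$N=3$ & iff $\Pi$ has identical rows & for no $\Pi$\\
$N\geq4$ & for no $\Pi$ & for no $\Pi$\\
\hline
\end{tabular}
\end{center}

The duopoly analysis starts from ACY's observation that a firm that is not strictly ahead can be valued as if its rival never left. I use it to write one Bellman operator that increases in the firm's own continuation value and decreases in its rival's. Coupled iteration on this operator, a standard device for mixed monotone maps (Guo and Lakshmikantham, 1987), brackets every equilibrium. Reguant (2016) bounds equilibrium outcomes of general games by mathematical programming. The brackets here use the game's order structure, and the main uniqueness proof shows that they close.

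Abbring and Campbell (2010) obtain uniqueness in oligopoly under last-in first-out exit, and Abbring, Campbell, Tilly, and Yang (2018) obtain it for $\kk=1$. Blevins and Jeong (2026) give contraction conditions involving shock densities for continuous-time games with private information. Besanko, Doraszelski, Kryukov, and Satterthwaite (2010) find that organizational forgetting creates multiplicity in a pricing game. My examples of multiplicity under regress adapt the mechanism of Aghion and Howitt (1992), in which expected future entry discourages current entry.

An earlier paper of Abbring, Campbell, and Yang (2010) reports that a natural equilibrium always exists with more than two firms in a closely related model. Theorem \ref{th:oligopoly} shows that this is false in the $N$-firm version of ACY's game. I have not compared the two models' assumptions in detail.

Section \ref{sec:game} sets out the game, and Section \ref{sec:bounds} derives the brackets. Section \ref{sec:main} states the existence and uniqueness theorems. Section \ref{sec:multiplicity} shows that their restrictions on regress are sharp, and Section \ref{sec:oligopoly} treats oligopoly. Section \ref{sec:conclusion} concludes. The Appendix contains the proofs not given in the text.

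\section{The Duopoly Game}\label{sec:game}

Time is discrete and firms discount with $\beta\in[0,1)$. An active firm has a type $k\in\mathbb K=\{1,\ldots,\kk\}$. Its rival's type is $x$, with $x=0$ for a monopolist. The exogenous state is $y=(c,z)$. A period has four stages.
\begin{enumerate}
\item The survivors' types and the exogenous state are drawn.
\item Each active firm earns $\pi(k,x,y)$.
\item Short-lived potential entrants decide one at a time, until one declines or two firms are active. An entrant facing $x$ pays $\varphi(x,y)$ and receives type $1$. Declining yields zero.
\item Active firms decide simultaneously whether to pay $\kappa(y)$ and survive, or to exit for good with payoff zero.
\end{enumerate}
States and actions are public, and firms may randomize privately. A firm's \emph{post-survival value} is its expected discounted payoff at the end of stage 4.

Call a function \emph{ordered} if it is nondecreasing in $k$ and nonincreasing in $x\in\{0\}\cup\mathbb K$.

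\begin{assumption}[Payoffs]\label{ass:payoffs}
Profits are ordered and satisfy $0\leq\pi\leq\check\pi<\infty$. The costs $\kappa$ and $\varphi$ are nonnegative, and $\varphi$ is nondecreasing in $x$.
\end{assumption}

\begin{assumption}[Exogenous State]\label{ass:shocks}
$C_t$ is a Markov chain on a finite set $\mathcal C$ with transition matrix $Q$. The shocks $Z_t$ are i.i.d., and each is independent of the past, of $C_t$, and of current types. For all $c$ and $x$, neither $\kappa(c,Z)$ nor $\kappa(c,Z)+\varphi(x,(c,Z))$ has an atom.
\end{assumption}

\begin{assumption}[Monotone Transitions]\label{ass:transitions}
A survivor's state $(k,x,c)$ moves in stage 1 to $(K',X',C')$ according to a kernel $P$. The kernel treats two duopolists symmetrically, and $X'=0$ if and only if $x=0$. If $f$ is ordered, then so is $Pf$.
\end{assumption}

Types are \emph{independent} if each firm's type follows its own chain, independent of $C_t$, with a common matrix $\Pi$ whose rows increase in first-order stochastic dominance. Such types satisfy Assumption \ref{ass:transitions}. Define the probability of \emph{frontier regress} by
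\[\eps=\max_{k\geq x,\;c}\Pr[K'<k\mid k,x,c].\]
ACY's game has independent types and an upper triangular $\Pi$, so $\eps=0$.

Many other games have $\eps=0$. For example, let a firm that is strictly behind draw its next type from a second monotone matrix, each row of which is dominated by the corresponding row of an upper triangular $\Pi$. Laggards can then lose any amount of know-how.

\begin{definition}\label{def:natural}
A subgame-perfect equilibrium is \emph{natural} if, at every survival stage, firms of equal type survive with equal probability, and a firm survives for sure whenever a firm of lower type survives with positive probability. It is a \emph{natural Markov-perfect equilibrium} if, in addition, all firms use the same rules and these depend only on current types and $y$.
\end{definition}

The second notion is ACY's. Equilibria \emph{essentially coincide} if they have the same post-survival values and prescribe the same actions except when the current shock lies in a null set.

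\section{Bounds on Equilibrium Values}\label{sec:bounds}

Every post-survival value lies between $0$ and $\vv=\beta\check\pi/(1-\beta)$. Let $\mathcal V$ be the compact convex set of ordered functions of $(k,x,c)$ with values in $[0,\vv]$.

Suppose that a firm's rivals have post-survival values $w\in\mathcal V$. A rival that is weakly ahead can be treated as staying. A rival that is strictly behind stays if its value covers $\kappa$. A potential rival enters if its value covers $\kappa+\varphi$. The firm therefore plans to face the type
\[
\xi_w(k,x,y)=\begin{cases}
x&\text{if }k\leq x,\\
x\,\one\{w(x,k,c)>\kappa(y)\}&\text{if }k>x\geq1,\\
\one\{w(1,k,c)>\kappa(y)+\varphi(k,y)\}&\text{if }x=0.
\end{cases}
\]
With own continuation values $v\in\mathcal V$, its post-survival value is
\begin{equation}\label{eq:T}
T(v,w)(k,x,c)=\beta\E\Big[\pi(K',X',Y')+\big(v(K',\xi_w(K',X',Y'),C')-\kappa(Y')\big)^+\,\Big|\,k,x,c\Big].
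\end{equation}

\begin{lemma}\label{lem:T}
$T$ maps $\mathcal V\times\mathcal V$ continuously into $\mathcal V$. It is nondecreasing in $v$ and nonincreasing in $w$.
\end{lemma}

Each $w\in\mathcal V$ defines a Markov strategy $\alpha^w$, by formulas equivalent to ACY's. I suppress $c$ and $y$ when no confusion results.
\begin{itemize}
\item A potential entrant facing $x$ enters if and only if $w(1,\xi_w(1,x))>\kappa+\varphi(x)$.
\item A monopolist survives if and only if $w(k,0)>\kappa$.
\item A duopolist with $k\neq x$ survives if and only if $w(k,\xi_w(k,x))>\kappa$.
\item Two type $k$ firms survive if $w(k,k)>\kappa$ and exit if $w(k,0)\leq\kappa$. Otherwise each survives with probability $(w(k,0)-\kappa)/(w(k,0)-w(k,k))$.
\end{itemize}

\begin{lemma}\label{lem:fixed}
If $w\in\mathcal V$ and $w=T(w,w)$, then $\alpha^w$ is a natural Markov-perfect equilibrium with post-survival values $w$.
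\end{lemma}

\begin{alg}[Value Bounds]\label{alg:bounds}
Set $\lo_0=0$ and $\hi_0=\vv$, and iterate on
\[\lo_{n+1}=T(\lo_n,\hi_n),\qquad \hi_{n+1}=T(\hi_n,\lo_n).\]
\end{alg}

By Lemma \ref{lem:T} and induction, $\lo_n$ rises, $\hi_n$ falls, and every solution $w\in\mathcal V$ of $w=T(w,w)$ lies between them. Their limits $\lo\leq\hi$ belong to $\mathcal V$ and satisfy
\begin{equation}\label{eq:limits}
\lo=T(\lo,\hi),\qquad\hi=T(\hi,\lo).
\end{equation}
The limits also bound equilibria whose values are neither ordered nor Markov.

\begin{lemma}\label{lem:bounds}
Suppose that $\varphi>0$. In every natural subgame-perfect equilibrium and after every history, a survivor in state $(k,x,c)$ has a value in $[\lo(k,x,c),\hi(k,x,c)]$. If $\lo=\hi=w$, then the equilibrium essentially coincides with $\alpha^w$.
\end{lemma}

\section{Equilibrium Existence and Uniqueness}\label{sec:main}

By Lemma \ref{lem:T} and Brouwer's theorem, $w\mapsto T(w,w)$ has a fixed point in $\mathcal V$. Lemma \ref{lem:fixed} then gives the first result.

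\begin{theorem}[Existence]\label{th:existence}
Under Assumptions \ref{ass:payoffs}--\ref{ass:transitions}, a natural Markov-perfect equilibrium with ordered values exists.
\end{theorem}

\begin{theorem}[Essential Uniqueness]\label{th:uniqueness}
Under Assumptions \ref{ass:payoffs}--\ref{ass:transitions}, suppose that either
\begin{enumerate}
\item[(i)] $\eps=0$; or
\item[(ii)] all the costs $\kappa(c,Z)$ and $\kappa(c,Z)+\varphi(x,(c,Z))$ have densities bounded by $L$, and for some $\rho\geq1$,
\begin{equation}\label{eq:condition}
\beta\Big(1+\frac{L\vv}{\rho}\Big)\big(1-\eps+\eps\rho^{\kk-1}\big)<1.
\end{equation}
\end{enumerate}
Then both sequences in Algorithm \ref{alg:bounds} converge to the unique $w\in\mathcal V$ with $w=T(w,w)$. If $\varphi>0$, every natural subgame-perfect equilibrium essentially coincides with $\alpha^w$.
\end{theorem}

Case (i) contains ACY's uniqueness theorem. It allows laggards to regress and types to be dependent, and it derives Markov play instead of assuming it. In ACY's game, the equations $w=T(w,w)$ are the contraction equations that their Algorithm 1 solves block by block. That algorithm therefore returns $w$ and $\alpha^w$.

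In case (ii), the choice $\rho=1$ allows any amount of regress when $\beta(1+L\vv)<1$. For concentrated shocks, put $\delta=(1-\beta)/2$ and $\rho=\max\{1,L\vv/\delta\}$. Since $\beta(1+\delta)^2<1$, condition \eqref{eq:condition} holds whenever
\begin{equation}\label{eq:rate}
\eps\leq\delta\,\min\{1,\delta/(L\vv)\}^{\kk-1}.
\end{equation}
If neither case applies, Algorithm \ref{alg:bounds} still bounds the equilibrium values.

With free entry the game can have several equilibria. ACY conjecture that the one they compute is the limit of the equilibria with small positive entry costs, and they adopt it in their application for this reason. Their conjecture is true.

\begin{corollary}[Vanishing Entry Costs]\label{cor:limit}
Let $\eps=0$, and let entry costs $\varphi_n>0$ satisfy Assumptions \ref{ass:payoffs} and \ref{ass:shocks} and converge pointwise to zero. Let $w_n$ and $w$ be the values given by Theorem \ref{th:uniqueness} for $\varphi_n$ and for $\varphi=0$. Then $w_n\to w$, and the corresponding entry and survival rules converge almost surely.
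\end{corollary}

The next result places no bound on $\eps$, $\beta$, or the densities. It covers shakeouts in mature markets. Its condition on demand holds, for example, if $C_t$ is constant or i.i.d.\ with full support.

\begin{theorem}[Uniqueness in Shakeouts]\label{th:shakeout}
Let Assumptions \ref{ass:payoffs} and \ref{ass:shocks} hold, with $\varphi(0,y)>0$ and $\varphi(1,y)>\vv$ for all $y$. Let types be independent, with $\Pi$ irreducible and tridiagonal. Let $Q$ be reversible with respect to a strictly positive distribution and have nonnegative eigenvalues. Then all natural Markov-perfect equilibria essentially coincide.
\end{theorem}

The proof borrows reflection positivity from statistical mechanics (Fr\"ohlich, Israel, Lieb, and Simon, 1978). The reflection is the exchange of the two firms.

\section{Multiplicity under Regress}\label{sec:multiplicity}

Regress lets an entrant outlast the incumbent, fall back, and then attract the same kind of entry that it once attempted. Frequent entry tomorrow lowers the return to entry today, and rare entry tomorrow raises it. Even a small probability of regress can sustain such an alternation.

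Call type $k$ \emph{reachable} if $(\Pi^t)_{1k}>0$ for some $t\geq0$. A \emph{specification} is a choice of exogenous process, profits, and costs that satisfies Assumptions \ref{ass:payoffs} and \ref{ass:shocks} with $\varphi>0$.

\begin{theorem}[Sharpness]\label{th:sharp}
Fix $\beta\in(0,1)$ and $\kk\geq2$, and let types be independent.
\begin{enumerate}
\item[(a)] If some reachable type regresses with positive probability under $\Pi$, then some specification has two natural Markov-perfect equilibria that induce different laws for the history of an initially empty market.
\item[(b)] There is a constant $\Lambda$ with the following property. For every sufficiently small $\eps>0$, some game with frontier regress probability $\eps$, $\check\pi=8/\beta$, and densities bounded by $L=\Lambda\eps^{-1/(\kk-1)}$ has two natural Markov-perfect equilibria that do not essentially coincide.
\end{enumerate}
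\end{theorem}

By part (a), ACY's exclusion of regress is necessary for uniqueness in all specifications when types are independent and reachable. By part (b) and \eqref{eq:rate}, for fixed $\beta$, $\kk$, and $\check\pi=8/\beta$, the largest regress probability that guarantees uniqueness has exact order $L^{-(\kk-1)}$ as $L\to\infty$.

\section{Three or More Firms}\label{sec:oligopoly}

Now let entry continue until a potential entrant declines or $N\geq3$ firms are active. Replace $x$ by the vector $r=(r_1\geq\cdots\geq r_{N-1})$ of rivals' types, with zeros for empty slots. Profits are nonincreasing and entry costs nondecreasing in each coordinate of $r$. Types are independent. The rest of Assumptions \ref{ass:payoffs} and \ref{ass:shocks}, and Definition \ref{def:natural}, are unchanged.

ACY point out that one strong rival can benefit an incumbent by deterring two weak ones. The same force can make a weak monopolist more valuable than a strong one, and this destroys existence. The following example shows it without regress or type-dependent entry costs.

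\paragraph{An example.} Let $N=3$, $\kk=4$, $K'=\min\{K+1,4\}$, $\beta=1/2$, and $\varphi=10$. Demand moves through $c_0,c_1,c_2$ to the absorbing state $c_3$. The cost $\kappa$ is uniform on $(0,1)$ in $c_1$ and $c_2$, and it is high enough in $c_3$ to force exit. Profits are zero in $c_0$, and in $c_1$, $c_2$, and $c_3$ they are
\[14\cdot\one\{r_1=0\},\qquad10\cdot\one\{r_1\leq3,\ r_2=0\},\qquad24\cdot\one\{r_2\leq2\}+8\cdot\one\{r_2=0\}.\]
Consider any natural equilibrium. An entrant with a positive payoff survives for sure, and so do all its rivals.

In $c_2$, a monopoly attracts two entrants, and each of the three firms has post-survival value $12$. A duopoly with types above $1$ attracts none, and each duopolist has value $16$. In $c_1$, an entrant facing a type $3$ monopolist or two rivals would get at most $8$ and stays out. One facing a type $2$ monopolist has post-survival value $12.75$ and enters. An incumbent in $c_1$ thus has post-survival value $12.75$ if it was a type $2$ monopolist, and $10.75$ if it was a type $3$ monopolist.

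In $c_0$, a type $1$ monopolist is therefore worth $13.125$ and a type $2$ monopolist $12.125$. A duopolist is worth at most $6.5$. Let $\kappa$ be uniform on $(12.125,13.125)$ in $c_0$. In a market with types $2$ and $1$, exit is strictly dominant for the stronger firm, so the weaker firm survives. Hence no natural equilibrium exists.

\medskip
The failure occurs for almost every technology process, in the following exact sense.

\begin{theorem}[Oligopoly]\label{th:oligopoly}
Fix $\beta\in(0,1)$, $N\geq3$, $\kk\geq2$, and a monotone $\Pi$ with $\Pi_{11}<1$.
\begin{enumerate}
\item[(a)] Some specification has two natural Markov-perfect equilibria that do not essentially coincide.
\item[(b)] If $N\geq4$ or the rows of $\Pi$ are not all identical, then some specification has no natural subgame-perfect equilibrium.
\item[(c)] If $N=3$ and the rows of $\Pi$ are identical, then every specification has a natural Markov-perfect equilibrium.
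\end{enumerate}
\end{theorem}

Part (a) uses the deterrence effect noted by ACY and is included to complete the classification. If all types are reachable, then $\Pi_{11}<1$. Theorems \ref{th:existence}, \ref{th:uniqueness}, \ref{th:sharp}, and \ref{th:oligopoly} therefore establish the table in the Introduction.

\section{Conclusion}\label{sec:conclusion}

Natural equilibrium is a robust solution concept for duopoly. It exists for all monotone technology dynamics, and uniqueness depends on whether the industry's best technology can be lost. A general theory of heterogeneous oligopoly will need further restrictions on payoffs or a different refinement.

Two questions remain open. The constant in \eqref{eq:rate} is not claimed to be optimal. Also, the examples behind Theorem \ref{th:sharp} use cyclical demand, while Theorem \ref{th:shakeout} excludes entry against incumbents. I do not know whether uniqueness holds with entry, frequent regress, and constant demand.

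\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abbring, J. H., and J. R. Campbell (2010): ``Last-In First-Out Oligopoly Dynamics,'' \emph{Econometrica}, 78, 1491--1527.

Abbring, J. H., J. R. Campbell, J. Tilly, and N. Yang (2018): ``Very Simple Markov-Perfect Industry Dynamics: Theory,'' \emph{Econometrica}, 86, 721--735.

Abbring, J. H., J. R. Campbell, and N. Yang (2010): ``Simple Markov-Perfect Industry Dynamics,'' Federal Reserve Bank of Chicago Working Paper 2010-21.

Abbring, J. H., J. R. Campbell, and N. Yang (2026): ``Entry, Exit, and Technological Progress in Markov-Perfect Duopoly,'' arXiv:2610.28440.

Aghion, P., and P. Howitt (1992): ``A Model of Growth through Creative Destruction,'' \emph{Econometrica}, 60, 323--351.

Aumann, R. J. (1965): ``Integrals of Set-Valued Functions,'' \emph{Journal of Mathematical Analysis and Applications}, 12, 1--12.

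Besanko, D., U. Doraszelski, Y. Kryukov, and M. Satterthwaite (2010): ``Learning-by-Doing, Organizational Forgetting, and Industry Dynamics,'' \emph{Econometrica}, 78, 453--508.

Blevins, J. R., and Y. Jeong (2026): ``Multiplicity and Uniqueness of Equilibria in Continuous-Time Dynamic Discrete Games,'' arXiv:2610.33660.

Cabral, L. M. B. (1993): ``Experience Advantages and Entry Dynamics,'' \emph{Journal of Economic Theory}, 59, 403--416.

Duggan, J. (2012): ``Noisy Stochastic Games,'' \emph{Econometrica}, 80, 2017--2045.

Fr\"ohlich, J., R. Israel, E. H. Lieb, and B. Simon (1978): ``Phase Transitions and Reflection Positivity. I,'' \emph{Communications in Mathematical Physics}, 62, 1--34.

Guo, D., and V. Lakshmikantham (1987): ``Coupled Fixed Points of Nonlinear Operators with Applications,'' \emph{Nonlinear Analysis}, 11, 623--632.

Hildenbrand, W. (1974): \emph{Core and Equilibria of a Large Economy}, Princeton University Press.

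Reguant, M. (2016): ``Bounding Equilibria in Counterfactual Analysis,'' Society for Economic Dynamics Meeting Paper 140.
\par}

\appendix
\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:T}]
For $x\geq1$, we have $\xi_w(k,x)=x\,\one\{x\geq k\text{ or }w(x,k)>\kappa\}$. Since $w$ is ordered, this is nonincreasing in $k$ and nondecreasing in $x$. The indicator $\xi_w(k,0)$ is nonincreasing in $k$, because $w(1,k)$ falls and $\varphi(k)$ rises with $k$. Also $\xi_w(k,0)\leq\xi_w(k,1)$, because $\varphi\geq0$.

Hence $\pi(k,x)+(v(k,\xi_w(k,x))-\kappa)^+$ is ordered for each $y$. Averaging over $z$ and applying $P$ preserves this property. The values of $T$ lie in $[0,\beta(\check\pi+\vv)]=[0,\vv]$.

Monotonicity in $v$ is immediate. Raising $w$ raises $\xi_w$, which lowers $v(k,\xi_w)$. Finally, $w_n\to w$ implies $\xi_{w_n}\to\xi_w$ almost surely by Assumption \ref{ass:shocks}, so bounded convergence gives continuity.
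\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
Take $w$ as the continuation value and consider the survival stage. A monopolist's rule is optimal. Let $l<h$. The type $l$ firm survives exactly when $w(l,h)>\kappa$, so the type $h$ firm's rule is a best response. If type $l$ survives, then $w(h,l)\geq w(l,h)>\kappa$ and type $h$ survives. The strategy is thus natural.

If type $h$ survives, type $l$'s rule is a best response. If type $h$ exits, then type $l$ exits too, so $\kappa\geq w(h,0)\geq w(l,0)$, and type $l$'s exit is optimal. For equal types, the rule is a symmetric equilibrium with payoff $(w(k,k)-\kappa)^+$. Every duopolist therefore gets $(w(k,\xi_w(k,x))-\kappa)^+$.

An entrant facing $x\geq1$ gets $(w(1,x)-\kappa)^+-\varphi(x)$, so its rule is optimal. Whenever it enters, it survives for sure. A monopolist's payoff before entry is therefore $(w(k,\xi_w(k,0))-\kappa)^+$. Taking $k=1$ shows that the rule for entering an empty market is optimal.

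Thus $w=T(w,w)$ is the Bellman equation of a firm whose rivals follow $\alpha^w$, and $\alpha^w$ attains its maxima. Profits and $w$ are bounded, and costs are nonnegative. Iterating the equation shows that $\alpha^w$ yields $w$ and that no other strategy yields more.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
All post-survival values lie in $[\lo_0,\hi_0]$. Suppose that they all lie in $[\lo_n,\hi_n]$. Ignore the null set of shocks for which $\kappa$ or some $\kappa+\varphi(x)$ equals a value of $\lo_n$ or $\hi_n$.

At a survival stage in a duopoly, let $a$ and $a'$ be the survival probabilities of a type $k$ firm and its type $x$ rival. Let $V_D$ and $V_M$ be the firm's post-survival values with and without the rival. Its equilibrium payoff is
\[u=(a'V_D+(1-a')V_M-\kappa)^+.\]
Both $V_D$ and $V_M$ are at least $\lo_n(k,x)$, since $\lo_n(k,0)\geq\lo_n(k,x)$. So $u\geq(\lo_n(k,x)-\kappa)^+$, and $a=1$ if $\lo_n(k,x)>\kappa$.

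If $k\leq x$ and $u>0$, then $a=1$, so $a'=1$ and $u\leq\hi_n(k,x)-\kappa$. If $k<x$ and $a>0$, then $a'=1$, and optimality requires $\hi_n(k,x)\geq V_D\geq\kappa$. The strictly weaker firm thus satisfies
\[\one\{\lo_n(k,x)>\kappa\}\leq a\leq\one\{\hi_n(k,x)>\kappa\}.\]
When $k>x$, apply this to the rival and use that both bounds are larger at $(k,0)$ than at $(k,x)$. In all cases,
\begin{equation}\label{eq:stage}
\big(\lo_n(k,\xi_{\hi_n}(k,x))-\kappa\big)^+\leq u\leq\big(\hi_n(k,\xi_{\lo_n}(k,x))-\kappa\big)^+.
\end{equation}

Now consider a type $k$ monopolist before entry. Apply \eqref{eq:stage} to the entrant. It enters if $\lo_n(1,k)>\kappa+\varphi(k)$ and stays out if $\hi_n(1,k)<\kappa+\varphi(k)$. If it enters with positive probability, its payoff after entry is at least $\varphi(k)>0$, so it survives for sure. The incumbent then gets $(V_D-\kappa)^+$, and otherwise it gets $(V_M-\kappa)^+$. So \eqref{eq:stage} also holds for $x=0$, with $u$ the payoff before entry.

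Adding profits and taking discounted expectations puts all post-survival values in $[\lo_{n+1},\hi_{n+1}]$. The first claim follows by induction.

Suppose that all post-survival values equal $w\in\mathcal V$. The argument above determines the actions of weaker duopolists and of entrants facing an incumbent. Monopolists, stronger duopolists, and first entrants then have unique best responses outside a null set. For equal types, $w(k,k)\leq w(k,0)$ makes the symmetric equilibrium unique unless $\kappa$ equals one of these two numbers. All these actions are those of $\alpha^w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniqueness}]
By Lemma \ref{lem:bounds} and the remarks after Algorithm \ref{alg:bounds}, it suffices to show that $d=\hi-\lo$ vanishes. Subtracting the equations in \eqref{eq:limits} gives
\begin{equation}\label{eq:gap}
d(k,x,c)\leq\beta\E\big[d(K',\xi_{\lo},C')+\vv\,\one\{\xi_{\lo}\neq\xi_{\hi}\}\,\big|\,k,x,c\big],
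\end{equation}
where both $\xi$'s are evaluated at $(K',X',Y')$. Assign each state the \emph{level} $\ell(k,x)=\max\{k-1,x\}$. Levels have three properties.
\begin{enumerate}
\item The level of $(k,\xi_w(k,x))$ is at least $\ell(k,x)$.
\item $\xi_w(k,x)$ depends on $w$ only if $k>x$, and then only through $w(\max\{x,1\},k)$. That state has level $k=\ell(k,x)+1$.
\item Stage 1 lowers the level with probability at most $\eps$, and by at most $\kk-1$. For the first part, the level is $x$ if $k\leq x$ and $k-1$ otherwise, so it falls only if a given weakly leading firm regresses. For the second, duopoly levels lie in $[1,\kk]$ and monopoly levels in $[0,\kk-1]$.
\end{enumerate}

In case (i), suppose that $d\neq0$. Let $\ell^*$ be the highest level at which $d$ is somewhere positive, and let $D$ be the maximum of $d$ on that level. From level $\ell^*$, properties 2 and 3 make the indicator in \eqref{eq:gap} zero. Properties 1 and 3 bound the other term by $D$. Thus $D\leq\beta D$, a contradiction.

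In case (ii), let $D=\max\rho^{\ell(k,x)}d(k,x,c)$. Condition on $(K',X',C')$, with level $\ell'$. By property 1, the first term in \eqref{eq:gap} is at most $D\rho^{-\ell'}$. By property 2, the indicator equals one only if a cost with density at most $L$ falls in an interval of length at most $D\rho^{-\ell'-1}$. By property 3, $\E\rho^{-\ell'}\leq\rho^{-\ell(k,x)}(1-\eps+\eps\rho^{\kk-1})$. Hence $D$ is at most $D$ times the left side of \eqref{eq:condition}, and $D=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Take a subsequence along which $w_n\to w^*\in\mathcal V$. Outside the null set where $\kappa$ equals a value of $w^*$, every comparison that defines $\xi_{w_n}$ and $\alpha^{w_n}$ under $\varphi_n$ eventually agrees with its counterpart for $w^*$ under $\varphi=0$. The mixing probabilities converge there too. By bounded convergence, $w^*=T(w^*,w^*)$ at $\varphi=0$. The first conclusion of Theorem \ref{th:uniqueness} does not require $\varphi>0$, so $w^*=w$. Since $\mathcal V$ is compact, the whole sequence converges.
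\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shakeout}]
\emph{Step 1: Stage payoffs.} Let $v$ be the post-survival values of a natural Markov-perfect equilibrium. No firm enters against an incumbent. So $m(k,c)=v(k,0,c)$ solves a single-agent stopping problem and is the same in all equilibria.

Let $G=\max\,(v(k,x,c)-m(k,c))^+$. A duopolist earns no more profit than a monopolist, has the same type process, and gets at most $(m-\kappa)^++G$ at the survival stage. Thus $G\leq\beta G$, and $v\leq m$.

The duopoly part of the proof of Lemma \ref{lem:bounds} used the order only through this inequality, so it applies with $v$ as both bounds. Let $F$ be the distribution function of $\kappa$ and $H(u)=\E(u-\kappa)^+$, both given $c$. For a duopoly state $s=(k,x,c)$, put $\sigma s=(x,k,c)$, and write $(\sigma f)(s)=f(\sigma s)$. Call $s$ \emph{leading} if $k>x$. The expected payoff at the survival stage is
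\[
\begin{cases}
H(v(s))&\text{if }k\leq x,\\
H(m)-F(v(\sigma s))\,(m-v(s))&\text{if }k>x.
\end{cases}
\]
The second line uses that the leader survives, and so $m\geq v(s)\geq\kappa$, whenever its rival survives.

\emph{Step 2: The difference of two equilibria.} Let $\tilde v$ be the values of another equilibrium and $d=v-\tilde v$. Since $H'=F$, for $k\leq x$ we can choose $\Delta(s)$ between $F(v(s))$ and $F(\tilde v(s))$ such that $H(v(s))-H(\tilde v(s))=\Delta(s)d(s)$. Set $\Delta(\sigma s)=\Delta(s)$.

The difference of the stage payoffs is $\Delta d-f$. Here $f$ vanishes outside the leading states, and on them
\[f(s)=\big(F(v(\sigma s))-\Delta(s)\big)(m-v(s))+\big(\Delta(s)-F(\tilde v(\sigma s))\big)(m-\tilde v(s)).\]
Thus $f(s)d(\sigma s)\geq0$, and $f(s)=0$ if $d(\sigma s)=0$. The Bellman equations give $d=\beta P(\Delta d-f)$. Treating $\Delta$ as a diagonal matrix,
\[d=-Rf,\qquad R=(I-\beta P\Delta)^{-1}\beta P.\]

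\emph{Step 3: Reflection positivity.} Let $\mu$ and $\nu$ be positive reversing measures for $\Pi$ and $Q$. Give duopoly states the weights $\mu_k\mu_x\nu_c$. In the resulting inner product, $P$ is self-adjoint, has norm one, and commutes with $\sigma$.

Let $g$ be supported on leading states. Since $\Pi$ is tridiagonal, the only one-step reversals of rank lead from $(k,k+1)$ to $(k+1,k)$. With $g_k=g(k+1,k,\cdot)$,
\[\langle\sigma g,Pg\rangle=\sum_k\mu_k\mu_{k+1}\Pi_{k,k+1}\Pi_{k+1,k}\,\langle g_k,Qg_k\rangle_\nu\geq0.\]
I claim that $\langle\sigma f,Rf\rangle\geq0$. By continuity, we may assume that $\Delta>0$. Then $A=\Delta^{-1}-\beta P$ is positive definite, commutes with $\sigma$, and satisfies $R=\Delta^{-1}A^{-1}\Delta^{-1}-\Delta^{-1}$. Put $h=\Delta^{-1}f$. Since $f$ and $\sigma f$ have disjoint supports,
\[4\langle\sigma f,Rf\rangle=q(h+\sigma h)-q(h-\sigma h),\qquad q(u)=\langle u,A^{-1}u\rangle=\max_{u'}\big\{2\langle u,u'\rangle-\langle u',Au'\rangle\big\}.\]
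The maximizer for $h-\sigma h$ is antisymmetric, so it equals $g-\sigma g$ for some $g$ supported on leading states. Use $g+\sigma g$ in the problem for $h+\sigma h$. The linear term is unchanged, and the objective rises by $-4\langle\sigma g,Ag\rangle=4\beta\langle\sigma g,Pg\rangle\geq0$. This proves the claim.

\emph{Step 4: Conclusion.} We have $0\leq\langle f,\sigma d\rangle=-\langle\sigma f,Rf\rangle\leq0$. So $f(s)d(\sigma s)=0$ for every $s$, which gives $f=0$ and $d=0$. All equilibria therefore have the ordered values from Theorem \ref{th:existence}. The last paragraph of the proof of Lemma \ref{lem:bounds} determines their actions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Both parts use one family of games.

\emph{Step 1: The games.} Fix integers $\tau\geq1$, $s\geq2$, and $J\geq2$, types $a_1,\ldots,a_J$, and numbers $\eta>0$ and $L\geq1$. Demand passes through rounds $j=1,\ldots,J$, indexed cyclically. Each round consists of dates $0,\ldots,\tau+s-1$. After round $j$, demand moves to round $j+1$ with probability $\eta$, and otherwise to an absorbing state. Let $Z$ be uniform on $[-1/2,1/2]$.

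Every firm earns $4/\beta$ per period, and a monopolist earns another $4/\beta$ at date $\tau+1$. Thus $\vv=8/(1-\beta)$. Assume that $\eta\vv\leq1$. Put $b=(4-\beta)/(1-\beta)$. Let $\kappa=b+2+Z$ at date $\tau$, the \emph{shakeout}, and $\kappa=1+Z$ in all other states. At date $0$ of round $j$, let
\[\varphi(x)=1\ \text{ for }x<a_j,\qquad\varphi(a_j)=\theta_j+Z/L-\kappa,\]
where $\theta_j\in[4,\vv]$ is chosen below. All other entry costs equal $\vv+1$. This is a specification, and its densities are bounded by $L$.

\emph{Step 2: Candidate values.} For $e\in[0,1]^J$, define a presence rule $\xi^e$ as follows. Duopoly rivals stay, except that a strictly weaker rival leaves at the shakeout. Entry occurs only at date $0$. In round $j$ it occurs against types below $a_j$, and against type $a_j$ when $Z<e_j-1/2$.

Substituting $\xi^e$ for $\xi_w$ in \eqref{eq:T} gives a contraction in $v$. It preserves $\mathcal V$, because $\xi^e$ is nonincreasing in $k$ and nondecreasing in $x$. Let $v^e\in\mathcal V$ be its fixed point.

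We have $v^e\geq4$, which exceeds $\kappa$ outside the shakeout. In the absorbing state, $v^e=b$. At the shakeout, $v^e$ is within $\eta\vv\leq1$ of $b$ for a duopolist and of $b+4$ for a monopolist, so $\kappa$ lies strictly between the two. Hence $\xi_{v^e}=\xi^e$, except possibly for entry against $a_j$ in round $j$.

Let $W_j(e)$ be the value $v^e(1,a_j)$ at date $0$ of round $j$. It does not depend on $L$ or the $\theta_j$. Set $e^0=(1/2,\ldots,1/2)$, $\theta_j=W_j(e^0)$, and
\[\Psi_j(e)=\Pr[\theta_j+Z/L<W_j(e)].\]
If $e=\Psi(e)$, then $\xi_{v^e}=\xi^e$ almost surely. Lemma \ref{lem:fixed} then gives an equilibrium in which entry against $a_j$ in round $j$ has probability $e_j$.

The point $e^0$ is a fixed point of $\Psi$. If it were the only one, its fixed-point index would be $+1$. It therefore suffices to arrange that $\det(I-D\Psi(e^0))<0$.

\emph{Step 3: The Jacobian.} Let $K_t$ and $X_t$ be independent $\Pi$-chains started at $k$ and $x$, with $X_t=0$ if $x=0$. Define
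\[p(k,x)=\Pr[K_\tau>X_\tau],\qquad h(i\mid k,x)=\Pr[K_\tau>X_\tau,\ K_{\tau+s}=i].\]
Let $V_j(k,x)$ be $v^e(k,x)$ at date $0$ of round $j$. Let $u_j(i)$ equal $V_j(i,1)$ for $i<a_j$, $V_j(i,0)$ for $i>a_j$, and $e_jV_j(i,1)+(1-e_j)V_j(i,0)$ for $i=a_j$. Only a monopolist or strict leader has a positive payoff at the shakeout. Hence
\begin{equation}\label{eq:rounds}
V_j(k,x)=4+3\sum_{t=1}^{\tau-1}\beta^t+2\beta^\tau p(k,x)+\eta\beta^{\tau+s}\sum_ih(i\mid k,x)\big(u_{j+1}(i)-b\big).
\end{equation}
The solution of this linear system is smooth in $(e,\eta,\Pi)$ near $\eta=0$. At $\eta=0$, $u_j$ depends on $e$ only through $u_j(a_j)$, whose slope in $e_j$ is $-2\beta^\tau(1-p(a_j,1))$.

It follows that $D\Psi(e^0)=L\eta M$, where $M$ is smooth in $(\eta,\Pi)$. At $\eta=0$, the only nonzero entries of $M$ are $M_{j,j+1}=-\gamma_j$, with
\[\gamma_j=2\beta^{2\tau+s}\,\big(1-p(a_{j+1},1)\big)\,h(a_{j+1}\mid1,a_j).\]

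\emph{Step 4: Part (a).} Let $k^*$ be a reachable type that can regress. The map from a type to its lowest possible successor is nondecreasing, because $\Pi$ is monotone. Iterating it from $k^*$ leads to a type $a<k^*$ with $\Pi_{aa}>0$. Choose $\tau\geq1$ and $s\geq2$ with $(\Pi^\tau)_{1k^*}>0$ and $(\Pi^s)_{k^*a}>0$. Take $J=2$ and $a_1=a_2=a$.

With positive probability, an entrant reaches $k^*$ at date $\tau$ while the incumbent stays at $a$, and then falls to $a$ in $s$ periods. So $\gamma_1=\gamma_2=\gamma>0$. With $L=2/(\eta\gamma)$, the determinant tends to $1-4<0$ as $\eta\to0$.

For small $\eta$, there are thus two equilibria that differ in some $e_j$. Start the market empty at date $0$ of round $j-1$. In either equilibrium, the following has positive probability: all entrants have type $k^*$ at the shakeout, exactly one survives, and it begins round $j$ with type $a$. The two laws therefore differ.

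\emph{Step 5: Part (b).} Let $\Pi^0$ move $k$ to $\max\{k,U\}$, with $U$ uniform on $\mathbb K$. Let $\Pi$ reset the type to $1$ with probability $\eps$ and otherwise follow $\Pi^0$. This matrix is monotone and has frontier regress probability $\eps$. Take $\tau=1$, $s=2$, $J=2(\kk-1)$, and
\[(a_1,\ldots,a_J)=(2,3,\ldots,\kk,\ 2,3,\ldots,\kk).\]
Regard $M$ as a function of $(\eps,\eta)$ and $\gamma_j$ as a function of $\eps$. If $a_j<\kk$, then $\gamma_j(0)>0$. If $a_j=\kk$, then $h(2\mid1,\kk)=\eps\sum_{k\geq2}\Pi_{1k}(\Pi^2)_{k2}$, so $\gamma_j(0)=0$ and $\gamma_j'(0)>0$. Let $\Gamma>0$ be the product of these $\kk-1$ positive numbers over $j=1,\ldots,\kk-1$.

At $\eps=0$, an entrant facing $a_j$ has a positive payoff at the shakeout only if its type exceeds $a_j$, and its type never falls afterwards. By \eqref{eq:rounds}, $M_{jj'}(0,\eta)=0$ whenever $a_{j'}\leq a_j$. For these entries, $M_{jj'}/\eps\to\partial_\eps M_{jj'}(0,0)$ as $(\eps,\eta)\to(0,0)$.

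Put $\lambda=2/\Gamma$, $R=(\lambda/\eps)^{1/(\kk-1)}$, and $L=R/\eta$. Conjugating by $\operatorname{diag}(R^{a_j})$ turns $D\Psi(e^0)=RM$ into the matrix with entries $R^{1+a_j-a_{j'}}M_{jj'}$. As $(\eps,\eta)\to(0,0)$, these behave as follows.
\begin{itemize}
\item If $a_{j'}>a_j+1$, the entry tends to zero.
\item If $a_{j'}=a_j+1$, it tends to $-\gamma_j(0)\one\{j'=j+1\}$.
\item If $a_{j'}\leq a_j$, it equals $\lambda R^{2+a_j-a_{j'}-\kk}M_{jj'}/\eps$. The exponent is negative unless $(a_j,a_{j'})=(\kk,2)$. In that case the entry tends to $-\lambda\gamma_j'(0)\one\{j'=j+1\}$, and otherwise to zero.
\end{itemize}
The limit matrix is supported on one cycle of even length. So the determinant tends to $1-(\lambda\Gamma)^2=-3$. Fix a small $\eta$. The determinant is then negative for all small $\eps$, and we can take $\Lambda=\lambda^{1/(\kk-1)}/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:oligopoly}]
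Parts (a) and (b) use the following games. Demand moves through $c_0,c_1,c_2$ to the absorbing state $c_3$, and $Z$ is uniform on $[-1/2,1/2]$. Fix $n\in\{2,3\}$ with $n<N$. Every firm earns $4/\beta$ per period. It also earns $A_j/\beta$ in $c_1$ if $j$ firms are active, where $A_j\geq0$ is nonincreasing in $j$, and $B/\beta^3$ in $c_3$ if at most $n$ firms are active.

Let $\kappa=1+Z$ in $c_1$ and $c_2$, and $\kappa=\vv+1+Z$ in $c_3$. Entry costs $1$ in \emph{open} markets and $\vv+1$ in all others. No market is open in $c_0$ or $c_3$. In $c_2$, a market is open if it has fewer than $n$ firms, or exactly $n$ firms including one of type $1$. The open sets used here and below are closed under lowering $r$, so $\varphi$ is monotone.

Post-survival values are at least $4$. In every subgame-perfect equilibrium, all firms therefore survive in $c_1$ and $c_2$, entry occurs exactly in open markets, and all firms exit in $c_3$. The bonus in $c_3$ is paid if and only if $c_2$ begins with exactly $n$ firms, none of type $1$. Without bonuses, the post-survival value in $c_0$ is $b_0=4+3\beta+3\beta^2$. Note also that $\Pi_{i1}\leq\Pi_{11}<1$ for all $i$.

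\emph{Part (a).} Take $n=2$, all $A_j=0$, and no open markets in $c_1$. In $c_0$, a monopolist is worth $b_0$, and each of two type $\kk$ duopolists is worth $b_0+B(1-(\Pi^2)_{\kk1})^2$. Choose $B$ to make the latter $b_0+2$, and let $\kappa=b_0+1+Z$ in $c_0$. Exit by all firms in every market in $c_0$ gives one equilibrium. Changing this only so that two type $\kk$ duopolists survive gives another.

\emph{Part (b), rows not identical.} By monotonicity, rows $1$ and $\kk$ differ. Let $\theta$ be the first column in which they do, so that $\Pi_{1\theta}>\Pi_{\kk\theta}$. Take $n=2$, $A_1=B$, and $A_j=0$ for $j\geq2$. In $c_1$, open the empty market and the monopolies of type at most $\theta$. In $c_0$, a duopolist is worth at most $b_0+B$, and a type $k$ monopolist is worth
\[m(k)=b_0+B+B(1-\Pi_{11})\sum_{i\leq\theta}\Pi_{ki}(1-\Pi_{i1}).\]
Thus $m(1)-m(\kk)=B(1-\Pi_{11})(\Pi_{1\theta}-\Pi_{\kk\theta})(1-\Pi_{\theta1})$. Choose $B$ to make this equal to $2$, and let $\kappa=m(\kk)+1+Z$ in $c_0$. In the market with types $\kk$ and $1$, exit is strictly dominant for the stronger firm, so the weaker firm survives. No equilibrium is natural.

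\emph{Part (b), identical rows and $N\geq4$.} Take $n=3$, no open markets in $c_1$, and $B(1-\Pi_{11})^3=2$. Let $A_1=20$, $A_2=A_3=10$, and $A_j=0$ for $j\geq4$. Let $\kappa=b_0+11+Z$ in $c_0$. The net payoff $g_j$ from being one of $j$ survivors in $c_0$ is
\[(g_1,g_2,g_3,g_4)=(9,-1,1,-11)-Z(1,1,1,1).\]
The signs alternate, $g_1g_3>g_2^2$, and $g_2g_4>g_3^2$.

Consider the market with types $(2,2,1,1)$. Natural survival probabilities for the high and low types have the form $(p,0)$ or $(1,p)$. The signs of $g_1$, $g_2$, and $g_4$ rule out the three pure cases. If the high types mix, then $p=g_1/(g_1-g_2)$, and a low type that survives gets
\[(1-p)^2g_1+2p(1-p)g_2+p^2g_3=p\,\frac{g_1g_3-g_2^2}{g_1-g_2}>0.\]
If the low types mix, then $p=g_3/(g_3-g_4)$, and a high type that survives gets
\[(1-p)^2g_2+2p(1-p)g_3+p^2g_4=(1-p)\,\frac{g_3^2-g_2g_4}{g_3-g_4}<0.\]
Either way, some firm deviates.

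\emph{Part (c).} Look for post-survival values $v(j,c)\in[0,\vv]$ that depend only on $c$ and the number $j$ of survivors. Put $g_j=v(j,c)-\kappa$. I first show that the survival stage has a natural equilibrium in any market with $n\leq3$ firms.

If $g_1\leq0$, all can exit, and if $g_n\geq0$, all can survive. So let $g_1>0>g_n$. If all types are equal, the intermediate value theorem gives a symmetric mixture. If one firm is strictly best and $g_2\leq0$, it can survive alone. If $n=3$, one firm is strictly worst, and $g_2\geq0$, the other two can survive. Two cases remain, both with $n=3$.
\begin{itemize}
\item The top two firms tie and $g_2<0$. Let them mix with $(1-p)g_1+pg_2=0$. The third firm exits, because survival yields $p[(1-p)g_2+pg_3]<0$.
\item The bottom two firms tie and $g_2>0$. Let them mix with $(1-p)g_2+pg_3=0$. The best firm survives, because survival yields $(1-p)[(1-p)g_1+pg_2]>0$.
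\end{itemize}

Backward induction adds pure entry rules. The set of such one-period equilibria, listed for all markets, is nonempty and compact and has a closed graph in $(v,\kappa,\varphi)$. The same holds for the bounded set $U(v,y)$ of the resulting vectors of incumbents' payoffs before entry.

As in Duggan (2012), the public shock supplies convexity. The integral of a uniformly bounded measurable correspondence with nonempty compact values in $\mathbb R^d$, over a nonatomic probability space, is nonempty, compact, and convex. It has a closed graph in a parameter if the integrand does (Aumann, 1965; Hildenbrand, 1974, Section D.II.4). The law of $Z$ is nonatomic by Assumption \ref{ass:shocks}, so this applies to $\E\,U(v,(c,Z))$.

Add profits and take discounted expectations over next period's types and demand. Because the rows of $\Pi$ are identical, the results depend only on $(j,c)$. This defines a correspondence from $[0,\vv]^{3|\mathcal C|}$ to itself, which has a fixed point by Kakutani's theorem. Choose measurable one-period equilibria that generate the fixed point. By the last paragraph of the proof of Lemma \ref{lem:fixed}, they form a natural Markov-perfect equilibrium.
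\end{proof}

\end{document}
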